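\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Clustering with Local Threshold Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold rank $\mu_\lambda(C)$ of a vertex set $C$ is the number of eigenvalues below $\lambda$ of the principal submatrix of the Laplacian indexed by $C$. The known spectral approximation schemes for graph partitioning require the whole graph to have small threshold rank. We show that it suffices for the cluster to have it. In any graph, we can compute in time $2^{\poly(r/\eps)}n^{2r+O(1)}$ a list that approximates \emph{every} set $C$ with $\mu_\lambda(C)\le r$, up to $O(d(C)/\lambda)+\eps|C|$ vertices, where $d(C)$ is the weight of the edges leaving $C$. If $\lambda\ge\eps^{-2}d(C)/|C|$, then both the size and the boundary of $C$ are matched within a factor $1+O(\eps)$. For instances with such a solution, this gives an approximation scheme for sparsest cut, and bicriteria schemes for small set expansion, bisection, and the size-bounded partition problem of Lokshtanov and Marx. The last two are fixed-parameter tractable in $r$. We also approximate the best partition of a graph into clusters of low threshold rank, with losses independent of $n$, and give an additive approximation scheme for finding dense subgraphs of low threshold rank.
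\end{abstract}

\section{Introduction}

A good cluster in a graph has few edges to the outside and is cohesive inside. Both requirements concern the cluster alone. One would therefore like the cost of finding it to depend on its own structure, however complicated the rest of the graph may be.

Lokshtanov and Marx \cite{LM} developed this point of view in parameterized complexity. They studied partitions in which every part $C$ has at most $q$ outgoing edges and satisfies $\mu(C)\le p$ for a monotone measure $\mu$. For the size of $C$, and for two measures of its distance from a clique, they proved fixed-parameter tractability in $q$ and, on simple graphs, in $p$. These results apply to clusters that are small, are almost cliques, or have very few outgoing edges. They do not apply to a large sparse cluster that sends one percent of its edges outside. In that range we meet bisection and small set expansion. The known approximation ratios for these problems grow with $n$ \cite{Bansal}, and constant ratios are impossible under the Small Set Expansion Hypothesis \cite{RST}. A recent preprint shows constant-factor NP-hardness for uniform sparsest cut \cite{OpenAI}.

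The main positive results in this range assume that the graph has low \emph{threshold rank}, meaning that its Laplacian has few small eigenvalues \cite{Kolla,ABS,BRS,GS11,GS13}. This is a global assumption. It fails whenever the graph has many clusters, and an irrelevant corner of the graph can destroy it.

We replace it by a local one. Let $\mu_\lambda(C)$ be the number of eigenvalues below $\lambda$ of the principal submatrix of the Laplacian indexed by $C$. This measure is monotone. It is at most the size of $C$ and at most the threshold rank of the graph, and it is at most one if $C$ induces an expander with spectral gap at least $\lambda$. It does not depend on the edges disjoint from $C$.

Our starting point is a structural theorem that holds in every graph (Theorem~\ref{thm:matrix}). For every $t>0$, a single convex program produces a subspace of dimension at most $2n/t$ such that the indicator vector of \emph{every} set $C$ lies within squared distance $O(d(C)/\lambda+t\mu_\lambda(C))$ of it. Here $d(C)$ is the weight of the edges leaving $C$. The low eigenspace of the Laplacian itself may have dimension $\Omega(n)$. The program removes the excess by adding a nonnegative diagonal matrix to the Laplacian. We prove that little of this correction can fall on any set of small boundary and small rank.

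The main algorithmic consequence is that all clusters of rank at most $r$ can be listed approximately, however small they are (Theorem~\ref{thm:list}). Suppose that $\lambda$ exceeds the expansion $d(C)/|C|$ by a factor $\eps^{-2}$. Then some listed set differs from $C$ in an $O(\eps)$ fraction of its vertices and has boundary at most $(1+O(\eps))d(C)$. The required factor depends on neither $n$ nor $r$. Thus sparsest cut, small set expansion and bisection have approximation schemes (bicriteria for the last two) as soon as an optimal set has low rank. For the size-bounded partition problem of \cite{LM}, we approximate $p$ and $q$ simultaneously within $1+O(\eps)$ in time $f(r,\eps)n^{O(1)}$. Here $p$, $q$ and the number of clusters are all unbounded (Theorem~\ref{thm:size}).

Next we take $\mu_\lambda$ itself as the local restriction. If a graph can be split into clusters of rank $r$ by cutting an $\eta$ fraction of its edges, we split it into clusters of rank $O(r^2)$, at a slightly smaller threshold, by cutting an $O(\eta)+\eps$ fraction (Theorem~\ref{thm:decomp}). This gives one approximation scheme for Max 2-CSP that covers bounded-degree planar graphs, graphs of low threshold rank, and mixtures of the two. Finally, we drop the assumption that the boundary is small. A version of the structural theorem that reweights edges gives an additive approximation scheme for Densest $k$-Subgraph whenever the optimal subgraph has low rank (Theorem~\ref{thm:dense}).

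The closest earlier work treats clusters that are expanders, which is the case $r=1$. Makarychev, Makarychev and Vijayaraghavan \cite{MMV} gave constant-factor bicriteria approximations for balanced cut and small set expansion with a planted expander. Lemma~\ref{lem:locate} uses their idea of a semidefinite program whose optimum is near-optimal on every cluster. Zhu, Lattanzi and Mirrokni \cite{ZLM} and Orecchia and Zhu \cite{OZ} recover a cluster whose spectral gap exceeds its conductance by a logarithmic factor. We need only a constant factor, although their algorithms are local and much faster. Oveis Gharan and Rezaei \cite{OR} approximate the largest induced expander. For larger $r$, Ghoshal and Louis \cite{GL} handle an induced subgraph of low threshold rank that contains almost all vertices. Khanna and Louis \cite{KL} study planted dense subgraphs under assumptions on the rest of the graph. We know of no earlier approximation scheme that assumes low threshold rank of the solution alone. The price of locality is the factor $\eps^{-2}$ above, where the global scheme of \cite{GS13} needs only $O(\eps^{-1})$. Our results do not settle the worst-case complexity of small set expansion.

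\section{Clustering and threshold rank}
\label{sec:rank}

Let $G=(V,E)$ be an undirected loopless graph on $n$ vertices, with positive rational edge weights $w_{uv}$ and positive rational vertex masses $m(u)$. Put $w_{uv}=0$ for nonedges. The usual choices are $m=1$ and $m=\deg$, the weighted degree. Let $d(C)$ be the weight of the edges between $C$ and $V\setminus C$. The Laplacian $L$ has entries $L_{uu}=\deg(u)/m(u)$ and $L_{uv}=-w_{uv}/\sqrt{m(u)m(v)}$ for $u\ne v$. The vector $\chi_C$ has entry $\sqrt{m(u)}$ for $u\in C$ and is zero elsewhere. Then
\[
L\succeq0,\qquad \|\chi_C\|^2=m(C),\qquad \chi_C^\top L\chi_C=d(C).
\]
We write $X[C]$ for the principal submatrix of $X$ indexed by $C$. For $\lambda>0$, the \emph{threshold rank} $\mu_\lambda(C)$ is the number of eigenvalues of $L[C]$ smaller than $\lambda$.

By interlacing, $C\subseteq C'$ implies $\mu_\lambda(C)\le\mu_\lambda(C')$. The matrix $L[C]$ is the Laplacian of $G[C]$ plus a nonnegative diagonal matrix. Hence $\mu_\lambda(C)\le r$ whenever the $(r+1)$st smallest Laplacian eigenvalue of $G[C]$ is at least $\lambda$. Near-cliques have low rank as well. Suppose that weights and masses are $1$ and every vertex of $C$ has at most $p$ non-neighbors in $C$. Then $G[C]$ has spectral gap at least $|C|-2p$, so $\mu_\lambda(C)\le\max\{1,\lambda+2p\}$.

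For a symmetric matrix $X$, let $X_+$ be obtained by replacing its negative eigenvalues by zero. This is the positive semidefinite matrix nearest to $X$ in Frobenius norm. We put $\ip XY=\tr(XY)$ and use two standard facts.
\begin{itemize}
\item[(F1)] Let $0\preceq X\preceq cI$. If $B\preceq I$ has at most $r$ eigenvalues larger than $\theta\ge0$, then $\ip BX\le\theta\tr X+rc$. (Take the trace in an eigenbasis of $B$.)
\item[(F2)] (Schur.) If $X,Y\succeq0$, then the entrywise product $X\circ Y$ is positive semidefinite and has norm at most $\|X\|\max_uY_{uu}$.
\end{itemize}

In running times, $n^{O(1)}$ denotes a polynomial in the input length. As is customary, we describe the algorithms as if convex programs and eigenvector computations were solved exactly. They can be solved to error $2^{-b}$ in time polynomial in $b$, and the slack $\eps$ in each algorithmic theorem absorbs such errors. Constants hidden by $O(\cdot)$ below are absolute.

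\begin{theorem}\label{thm:matrix}
Let $\lambda,t>0$. Among the positive semidefinite matrices $T$ with $T_{uu}\le m(u)/t$ for all $u$, take the one nearest to $I-L/\lambda$ in Frobenius norm. Then $T\preceq I$, and every $C\subseteq V$ satisfies
\[
\chi_C^\top(I-T)\chi_C\le \frac{2d(C)}{\lambda}+t\mu_\lambda(C).
\]
\end{theorem}

\begin{proof}
A small positive multiple of $I$ is strictly feasible, so there are Lagrange multipliers $\alpha_u\ge0$ for the diagonal constraints. They satisfy $\alpha_uT_{uu}=\alpha_um(u)/t$, and $T$ minimizes
$\frac12\|T-(I-L/\lambda)\|_F^2+\ip{\diag\alpha}{T}$
over all positive semidefinite matrices. Completing the square, as for the nearest correlation matrix \cite{Higham}, gives
\[
T=(I-H)_+,\qquad\text{where } H=L/\lambda+\diag\alpha\succeq0 .
\]
Consequently $T\preceq I$, $\;I-T\preceq H$, and $(I-H)T=T^2$.

Sum the diagonal entries of the last identity over $C$:
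\[
0\le\sum_{u\in C}(T^2)_{uu}
=\ip{I-L[C]/\lambda}{T[C]}
+\frac1\lambda\sum_{u\in C,\,v\notin C}\frac{w_{uv}T_{uv}}{\sqrt{m(u)m(v)}}
-\frac1t\sum_{u\in C}\alpha_um(u).
\]
Since $T\succeq0$, we have $|T_{uv}|\le\sqrt{T_{uu}T_{vv}}\le\sqrt{m(u)m(v)}/t$. Therefore
\begin{equation}\label{eq:potential}
\sum_{u\in C}\alpha_um(u)\le t\ip{I-L[C]/\lambda}{T[C]}+\frac{d(C)}\lambda .
\end{equation}
By (F1) with $\theta=0$, the inner product is at most $\mu_\lambda(C)$. Finally,
\[
\chi_C^\top(I-T)\chi_C\le\chi_C^\top H\chi_C=\frac{d(C)}\lambda+\sum_{u\in C}\alpha_um(u),
\]
and the theorem follows from \eqref{eq:potential}.
\end{proof}

The diagonal of $T$ is small at every vertex, so every region of the graph carries few large eigenvalues of $T$. This allows subspace enumeration \cite{Kolla,ABS} inside any region.

\begin{lemma}\label{lem:enum}
Given $\lambda,t>0$ and $W\subseteq V$, put $N=\max\{2,m(W)/t\}$. In time $N^{O(N)}n^{O(1)}$ we can list subsets of $W$ such that, for every $C\subseteq V$, some listed set $S$ satisfies
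\[
m(S\sd C)=O\bigl(d(C)/\lambda+t(\mu_\lambda(C)+1)+m(C\setminus W)\bigr).
\]
\end{lemma}

\begin{proof}
Compute $T$ from Theorem~\ref{thm:matrix}. Let $U$ be spanned by the eigenvectors of $T[W]$ with eigenvalue at least $1/2$. Since $\tr T[W]\le N$, we have $\dim U\le2N$. For $x=\chi_{C\cap W}=\chi_C-\chi_{C\setminus W}$,
\[
\dist(x,U)^2\le2x^\top(I-T)x\le4\chi_C^\top(I-T)\chi_C+4m(C\setminus W).
\]
In an orthonormal basis of $U$, take a grid of spacing $\sqrt{t/N}$ covering the ball of radius $\sqrt{m(W)}$. It has $N^{O(N)}$ points, and one of them, $z$, satisfies $\|z-x\|^2\le\dist(x,U)^2+t$. For every grid point $z$, list $S=\{u\in W:z_u\ge\sqrt{m(u)}/2\}$. Each vertex $u\in S\sd(C\cap W)$ contributes at least $m(u)/4$ to $\|z-x\|^2$. Thus $m(S\sd C)\le4\|z-x\|^2+m(C\setminus W)$, and Theorem~\ref{thm:matrix} gives the bound.
\end{proof}

A set close to $C$ may still have a large boundary. One minimum cut computation repairs this, in the manner of Andersen and Lang \cite{AL}.

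\begin{lemma}\label{lem:repair}
Given $S,Q\subseteq V$ and $\kappa>0$, we can find in polynomial time a set $X\supseteq Q$ such that every $C\supseteq Q$ satisfies
\[
d(X)\le d(C)+\kappa\, m(S\sd C),\qquad m(X\sd C)\le d(C)/\kappa+2m(S\sd C).
\]
\end{lemma}

\begin{proof}
Minimize $d(X)+\kappa\,m(X\sd S)$ over $X\supseteq Q$. This is a minimum cut problem: join each $u\in S$ to a source and each other $u$ to a sink with capacity $\kappa m(u)$, and contract $Q$ into the source. Comparison with $C$ gives the first inequality. It also gives $m(X\sd S)\le d(C)/\kappa+m(S\sd C)$, which implies the second.
\end{proof}

\section{Parameterization by the rank}

We now prove the two main algorithmic results. Throughout, $r\ge1$ is an integer and $0<\eps<1$.

\begin{theorem}\label{thm:list}
Given $G$, $m$, $\lambda$, $r$ and $\eps$, we can compute in time $2^{\poly(r/\eps)}n^{2r+O(1)}$ a family $\mathcal F$ of vertex sets such that the following hold for every $C$ with $\mu_\lambda(C)\le r$.
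\begin{itemize}
\item[(i)] Some $S\in\mathcal F$ satisfies $m(S\sd C)\le O(d(C)/\lambda)+\eps m(C)$.
\item[(ii)] If $d(C)\le\eps^2\lambda m(C)$, then some $X\in\mathcal F$ satisfies
\[
m(X\sd C)=O(\eps)\,m(C)\qquad\text{and}\qquad d(X)\le(1+O(\eps))\,d(C).
\]
\end{itemize}
For $r=1$, time $(n/\eps)^{O(1)}$ suffices. If the guarantees are required only for sets with $m(C)\ge\beta m(V)$, then time $2^{\poly(r/(\eps\beta))}n^{O(1)}$ suffices.
\end{theorem}

\begin{theorem}\label{thm:size}
Let $p,q>0$ and $\lambda=q/(\eps^2p)$. Suppose that every vertex lies in a set $C$ with $m(C)\le p$, $d(C)\le q$ and $\mu_\lambda(C)\le r$. Then in time $(2r/\eps)^{O(r/\eps^3)}n^{O(1)}$ we can partition $V$ into sets $X$ with $m(X)\le(1+O(\eps))p$ and $d(X)\le(1+O(\eps))q$.
\end{theorem}

By Lemmas~\ref{lem:enum} and~\ref{lem:repair}, the remaining task in both cases is to find a region that is not much heavier than the cluster and contains the relevant part of it.

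\subsection{Locating a cluster}

For $s>0$, let $V_s=\{u:m(u)\le s\}$. The program in the next lemma is a form of the Donath--Hoffman relaxation \cite{DH}, and the exchange argument follows \cite{MMV}.

\begin{lemma}\label{lem:locate}
Given $s$, we can compute in polynomial time unit vectors $y_u$, $u\in V_s$, with
\begin{equation}\label{eq:spread}
\sum_{u\in V_s}m(u)\,y_uy_u^\top\preceq sI
\end{equation}
and with the following property. For every $\lambda>0$ and every $C$ with $m(C)\le s$, there is a subspace $Q$ of dimension at most $\mu_\lambda(C)$ such that $\sum_{u\in C}m(u)\dist(y_u,Q)^2\le3d(C)/\lambda$.
\end{lemma}

\begin{proof}
Minimize $\ip{L[V_s]}Y$ subject to $0\preceq Y\preceq sI$ and $Y_{uu}=m(u)$. The diagonal matrix is feasible. Write the optimum as $Y_{uv}=\sqrt{m(u)m(v)}\ip{y_u}{y_v}$. The left side of \eqref{eq:spread} has the same nonzero eigenvalues as $Y$, so \eqref{eq:spread} holds.

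The block diagonal matrix with blocks $\chi_C\chi_C^\top$ on $C$ and $Y[V_s\setminus C]$ on the rest is also feasible. Comparing objective values gives
\[
\ip{L[C]}{Y[C]}\le d(C)+2\sum_{u\in C,\,v\in V_s\setminus C}w_{uv}\ip{y_u}{y_v}\le3d(C).
\]
Let $F$ be the matrix with rows $\sqrt{m(u)}\,y_u^\top$ for $u\in C$, so that $Y[C]=FF^\top$. Let $\Pi$ project onto the eigenvectors of $L[C]$ with eigenvalue below $\lambda$. Then $L[C]\succeq\lambda(I-\Pi)$, and hence $\|F-\Pi F\|_F^2\le3d(C)/\lambda$. Take $Q$ to be the row space of $\Pi F$.
\end{proof}

We do not know $Q$, but the following result lets us guess a substitute.

\begin{proposition}[Guruswami and Sinop \cite{GS12}]\label{prop:columns}
Let $1\le r\le c$. Any finite family of vectors has at most $c$ members such that the sum of squared distances from the family to their span is at most $(c+1)/(c+1-r)$ times the least such sum for a subspace of dimension at most $r$.
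\end{proposition}

\subsection{Listing the clusters}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Put the empty set in $\mathcal F$ and assume $C\ne\emptyset$. By trying polynomially many powers of two, we may assume $m(C)\le s<2m(C)$. Compute the vectors of Lemma~\ref{lem:locate}, and apply Proposition~\ref{prop:columns} with $c=2r-1$ to the vectors $\sqrt{m(u)}\,y_u$, $u\in C$. It shows that some subspace $Q'$ spanned by at most $2r-1$ of the $y_u$ satisfies
\begin{equation}\label{eq:span}
\sum_{u\in C}m(u)\dist(y_u,Q')^2\le6d(C)/\lambda .
\end{equation}
Try all choices of $Q'$, and put $W=\{u\in V_s:\dist(y_u,Q')^2\le1/2\}$. Taking the trace of \eqref{eq:spread} on $Q'$ gives $m(W)\le4rs$. For the right choice, \eqref{eq:span} gives $m(C\setminus W)\le12d(C)/\lambda$. Apply Lemma~\ref{lem:enum} with $t=c_0\eps s/r$, for a sufficiently small constant $c_0$. Then $N=O(r^2/\eps)$, and (i) follows.

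For $r=1$ no enumeration is needed. Trying powers of $1+\eps/2$, we may assume $m(C)\le s\le(1+\eps/2)m(C)$. Now $Q'$ is spanned by one vector $y_v$. By \eqref{eq:spread} and \eqref{eq:span},
\[
\frac{m(W\setminus C)}2\le\sum_{u\in V_s\setminus C}m(u)\ip{y_u}{y_v}^2\le s-m(C)+\frac{6d(C)}\lambda .
\]
Hence $W$ itself satisfies $m(W\sd C)\le24d(C)/\lambda+\eps m(C)$.

For sets of mass at least $\beta m(V)$, apply Lemma~\ref{lem:enum} directly with $W=V$ and $t=c_0\eps\beta m(V)/r$.

In all three cases, (ii) is obtained as follows. Run the algorithm for (i) with accuracy $\eps^2$. This gives a set $S$ with $m(S\sd C)=O(\eps^2)m(C)$. If $d(C)>0$, try powers of two to find $\kappa$ within a factor two of $d(C)/(\eps m(C))$. Lemma~\ref{lem:repair} with $Q=\emptyset$ then gives the required set $X$. If $d(C)=0$, use a value of $\kappa$ for which $\kappa m(V)$ is smaller than every edge weight. The same lemma then gives $d(X)=0$ and $m(X\sd C)\le2m(S\sd C)$.
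\end{proof}

\begin{corollary}\label{cor:schemes}
Suppose that one of the problems below has an optimal set $C$ with $d(C)>0$ and $\mu_\lambda(C)\le r$ for $\lambda=\eps^{-2}d(C)/m(C)$, where $\eps$ is smaller than a suitable constant.
\begin{itemize}
\item[(a)] \emph{Small set expansion:} minimize $d(C)/m(C)$ subject to $0<m(C)\le s$. In time $2^{\poly(r/\eps)}n^{2r+O(1)}$ we find a set of mass at most $(1+O(\eps))s$ whose value is at most $1+O(\eps)$ times the optimum.
\item[(b)] \emph{Sparsest cut:} the case $s=m(V)/2$. The same holds without violating the mass bound.
\item[(c)] \emph{Bisection:} minimize $d(C)$ subject to $m(C)=m(V)/2$. In time $2^{\poly(r/\eps)}n^{O(1)}$ we find a set of mass $(1/2\pm O(\eps))m(V)$ whose boundary is at most $1+O(\eps)$ times the optimum.
\end{itemize}
\end{corollary}

\begin{proof}
Guess the largest power of two not exceeding $\lambda$. Lowering the threshold does not increase the rank, so Theorem~\ref{thm:list}(ii) applies with accuracy $2\eps$. Return the best listed set of permitted mass. In (b), first replace each listed set by the lighter side of its cut. In (c), use $\beta=1/2$.
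\end{proof}

\subsection{Partitioning into clusters of bounded size}

We use the uncrossing lemma of Lokshtanov and Marx \cite[Lemma~1]{LM}, with $m$ as the monotone measure. It states that a cover of $V$ by sets with $m(X)\le p'$ and $d(X)\le q'$ can be turned in polynomial time into a partition satisfying the same bounds. Its proof uses only monotonicity and the posimodularity of $d$, so it applies to weighted graphs.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By uncrossing, it suffices to find a suitable set containing a given vertex $v$. Let $C\ni v$ be as in the hypothesis. With a minimum cut computation, find $W\ni v$ minimizing $d(W)+(\eps q/p)m(W)$. Comparison with $C$ gives $m(W)\le(1+1/\eps)p$. Put $C'=C\cap W$. Submodularity of $d$, followed by comparison with $W\cup C$, gives
\[
d(C')\le d(C)+d(W)-d(W\cup C)\le q+\frac{\eps q}p\,m(C\setminus W)\le(1+\eps)q .
\]
Also $\mu_\lambda(C')\le r$, by monotonicity. Apply Lemma~\ref{lem:enum} to $W$ with $t=\eps^2p/r$, so that $N\le2r/\eps^3$. Some listed set $S$ has $m(S\sd C')=O(\eps^2p)$. For this $S$, Lemma~\ref{lem:repair} with $Q=\{v\}$ and $\kappa=q/(\eps p)$ returns a set $X\ni v$ with $d(X)\le(1+O(\eps))q$ and $m(X)\le(1+O(\eps))p$. We try every listed $S$ and keep an $X$ meeting these bounds.
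\end{proof}

The set $W$ in this proof is the Lagrangian solution of Hayrapetyan et al.\ \cite{HKPS}. Its guarantee is boundary $(1+\eps)q$ at the cost of mass $(1+1/\eps)p$. The bound on the rank removes this trade-off.

\section{Partitioning into clusters of low rank}

In this section $m=\deg$ and $G$ has no isolated vertices.

\begin{theorem}\label{thm:decomp}
Let $0<\gamma<\lambda\le1$. Suppose that $V$ has a partition into sets $C$ with $\mu_\lambda(C)\le r$ and $\sum_Cd(C)\le\eta\, m(V)$. A randomized algorithm with running time $f(r,\eps,\gamma)n^{O(1)}$ finds a partition into sets $X$ with
\[
\mu_{\lambda-\gamma}(X)=O\Bigl(\frac{r^2}{\eps^2\gamma^3}\Bigr)
\qquad\text{and}\qquad
\mathbb E\sum_Xd(X)\le\bigl(O(\eta/\gamma^2)+\eps\bigr)m(V).
\]
\end{theorem}

Two obstacles prevent a direct use of Theorem~\ref{thm:list}. Its exponent depends on $r$, and a set close to a cluster of low rank need not have low rank itself. We deal with them in this order.

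\subsection{Splitting a cluster}

\begin{lemma}\label{lem:pieces}
Given $s$, $r$ and $0<\delta<1$, we can compute in time $g(r,\delta)n^{O(1)}$ a family of \emph{regions}, each of mass at most $g(r,\delta)s$, with the following property. Let $\lambda\le1$, $m(C)\le s$ and $\mu_\lambda(C)\le r$. Then $C$ contains disjoint \emph{pieces} $P_1,\dots,P_h$, each of mass at least $\delta s/(8r)$ and each contained in a region, such that
\[
m\Bigl(C\setminus\bigcup_jP_j\Bigr)+\sum_jd(P_j)=O\bigl(d(C)/\lambda+\delta s\bigr).
\]
\end{lemma}

\begin{proof}
Take the vectors of Lemma~\ref{lem:locate}, and put $K(u,v)=\ip{y_u}{y_v}^2$ for $u,v\in V_s$. By \eqref{eq:spread}, $\sum_um(u)K(u,v)\le s$ for every $v$. Let $\theta=\delta^2/(32r^2)$. For $W\subseteq V_s$, put $\nu_W(v)=\sum_{u\in W}w_{uv}$ and
\[
W^+=W\cup\Bigl\{u\in V_s:\sum_{v\in V_s}\nu_W(v)K(u,v)\ge\theta s\Bigr\}.
\]
Since $\sum_v\nu_W(v)\le m(W)$, Markov's inequality gives $m(W^+)\le(1+1/\theta)m(W)$. For each $v\in V_s$, define
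\[
W_0(v)=\{u\in V_s:K(u,v)\ge1/(8r)\},\qquad W_{i+1}(v)=W_i(v)^+ .
\]
The regions are the sets $W_i(v)$ with $i\le J=\lceil\log_{1+\delta}(8r/\delta)\rceil$. Each has mass at most $8rs(1+1/\theta)^J$.

Fix $C$ and its subspace $Q$ from Lemma~\ref{lem:locate}. Let $R_0=\{u\in C:\dist(y_u,Q)^2\le1/2\}$, so that $m(C\setminus R_0)\le6d(C)/\lambda$. Let $\nu$ be any nonnegative function on $R_0$ with sum $|\nu|>0$. The matrix $M=\sum_u\nu(u)y_uy_u^\top$ has trace at least $|\nu|/2$ on $Q$. Hence
$\sum_{u,v}\nu(u)\nu(v)K(u,v)=\|M\|_F^2\ge|\nu|^2/(4r)$.
It follows that
\begin{equation}\label{eq:heavy}
\sum_v\nu(v)K(u,v)\ge\frac{|\nu|}{4r}\quad\text{for some $u$ in the support of $\nu$.}
\end{equation}
Apply this to the restriction of $\nu_W$ to $R_0\setminus W^+$. By the definition of $W^+$, the edges between $W$ and $R_0\setminus W^+$ have weight at most $4r\theta s=\delta^2s/(8r)$.

Start with $R=R_0$ and repeat the following while $m(R)\ge\delta s$. Apply \eqref{eq:heavy} to the restriction of $m$ to $R$. Since $K\le1$, the resulting vertex $v$ satisfies $m(R\cap W_0(v))\ge m(R)/(8r)\ge\delta s/(8r)$. Since $m(R)\le s$, there is an $i\le J$ with
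\[
m(R\cap W_{i+1}(v))\le(1+\delta)\,m(R\cap W_i(v)).
\]
Make $P=R\cap W_i(v)$ a piece and remove it from $R$. The edges from $P$ to the remaining vertices of $R$ inside $W_{i+1}(v)$ have weight at most $\delta m(P)$, because $m=\deg$. Those to the remaining vertices outside $W_{i+1}(v)$ have weight at most $\delta^2s/(8r)\le\delta m(P)$.

At the end, the set $C_0$ of vertices of $C$ in no piece has mass at most $6d(C)/\lambda+\delta s$. The edges between distinct pieces have total weight at most $2\delta s$. Thus $\sum_jd(P_j)\le d(C)+m(C_0)+4\delta s$.
\end{proof}

\subsection{Restoring low rank}

\begin{lemma}\label{lem:trim}
Given $\kappa,t>0$, we can compute in polynomial time a set $Z$ such that:
\begin{itemize}
\item[(a)] $m(Z\cap C)\le2\bigl(d(C)+t\lambda\mu_\lambda(C)\bigr)/(\lambda-\kappa)$ for every $C\subseteq V$ and $\lambda>\kappa$;
\item[(b)] $\mu_{\lambda'}(S)\le\kappa\, m(S)/\bigl(t(\kappa-\lambda')\bigr)$ for every $S\subseteq V\setminus Z$ and $0<\lambda'<\kappa$.
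\end{itemize}
\end{lemma}

\begin{proof}
Take $T$, $\alpha$ and $H$ from the proof of Theorem~\ref{thm:matrix}, with threshold $\kappa$. Let $Z=\{u:T_{uu}\ge m(u)/(2t)\}$. By \eqref{eq:potential} and (F1),
\[
0\le t\ip{\kappa I-L[C]}{T[C]}+d(C)\le t\lambda\mu_\lambda(C)-t(\lambda-\kappa)\tr T[C]+d(C).
\]
Since $m(Z\cap C)\le2t\tr T[C]$, this proves (a).

The multipliers $\alpha_u$ vanish outside $Z$. Thus $T\succeq I-H$ implies $T[S]\succeq I-L[S]/\kappa$. So $T[S]$ has at least $\mu_{\lambda'}(S)$ eigenvalues larger than $1-\lambda'/\kappa$. Its trace is at most $m(S)/t$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $\delta=c_0\eps\gamma$ for a small constant $c_0$, and let $\kappa=\lambda-\gamma/2$. We build a family $\mathcal S$ that initially contains the empty set and all singletons. For each power of two $s$ between $\min_um(u)$ and $2m(V)$, put $t=\delta^2s/r^2$ and compute $Z$ from Lemma~\ref{lem:trim}. For each region $W$ of Lemma~\ref{lem:pieces}, apply Lemma~\ref{lem:enum} to $W\setminus Z$ with parameters $\kappa$ and $t$. Add the listed sets of mass at most $2s$ to $\mathcal S$. By Lemma~\ref{lem:trim}(b), every $S\in\mathcal S$ has $\mu_{\lambda-\gamma}(S)\le4r^2/(\gamma\delta^2)$.

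We claim that $\mathcal S$ contains a cheap cover of $V$. Let $C$ be a part of the promised partition, choose $s$ with $m(C)\le s<2m(C)$, and let $P$ be one of its pieces. Then $\mu_\kappa(P)\le\mu_\lambda(P)\le r$ and $tr\le8\delta m(P)$. Lemma~\ref{lem:trim}(a) and Lemma~\ref{lem:enum} give a listed set $S_P$ with
\[
m(S_P\sd P)=O\bigl((d(P)+\delta m(P))/\gamma\bigr).
\]
If $m(S_P)>2s$, then the empty set is closer to $P$, so we may assume $S_P\in\mathcal S$. Since $m=\deg$, we have $d(S_P)\le d(P)+m(S_P\sd P)$. Take all the sets $S_P$, and cover each remaining vertex $u$ by a singleton, at cost $m(u)$. By Lemma~\ref{lem:pieces}, the total boundary of this cover is
\[
B=O\bigl((\eta/\lambda+\delta)/\gamma\bigr)\,m(V).
\]

Now minimize $\sum_{S\in\mathcal S}x_Sd(S)$ subject to $x\ge0$ and $\sum_{S\ni u}x_S\ge1$ for every $u$. The optimum is at most $B$. We round as Kleinberg and Tardos do \cite{KT}. Give each $S$ an independent exponential arrival time of rate $x_S$, and assign each vertex to the first set containing it. An edge is cut only if the first set meeting it contains exactly one of its ends. The sets meeting it have total rate at least one, so this has probability at most the sum of $x_S$ over the sets separating its ends. The expected total boundary is therefore at most $2B$. Each part is contained in a member of $\mathcal S$, so the rank bound follows by monotonicity.
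\end{proof}

\subsection{Constraint satisfaction}

An instance of Max 2-CSP on $G$ has an alphabet $[a]$ and a payoff $\pi_{uv}:[a]^2\to[0,1]$ for each edge, with $\pi_{vu}(j,i)=\pi_{uv}(i,j)$. The value of an assignment is the sum of its payoffs, weighted by $w$.

\begin{corollary}\label{cor:csp}
For all $a$ and $\eps$ there is $\tau>0$ with the following property. Suppose that $V$ has a partition into sets $C$ with $\mu_{1-\tau}(C)\le r$ and $\sum_Cd(C)\le\tau m(V)$. Without being given this partition, we can find in time $f(r,a,\eps)n^{O(1)}$ a random assignment whose expected value is within $\eps m(V)$ of the optimum.
\end{corollary}

\begin{proof}
Let $\sigma=\eps/(4a)$, $\gamma=\sigma^2/4$ and $\tau=c_0\eps\gamma^2$ for a small constant $c_0$. Apply Theorem~\ref{thm:decomp} with $\lambda=1-\gamma$ and accuracy $\eps/4$. The expected weight of the cut edges is at most $\eps m(V)/2$. For each part $X$, the matrix $A=I-L[X]$ has at most $R=\poly(ra/\eps)$ eigenvalues larger than $\sigma^2/2$. It remains to solve each part with additive error $\eps m(X)/2$. We use the local-to-global argument of \cite{BRS} in spectral form.

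Define matrices on $X\times[a]$ by $\hat A_{(u,i),(v,j)}=A_{uv}/a$ and $B_{(u,i),(v,j)}=A_{uv}\pi_{uv}(i,j)/a$. The nonzero eigenvalues of $\hat A$ are those of $A$, and $\|B\|\le\|\hat A\|\le1$. Let $\Pi$ project onto the $N$ eigenvectors of $B$ with eigenvalue at least $\sigma$. Put $p_b=\sqrt{\Pi_{bb}}$ and $\Gamma_{bc}=\Pi_{bc}^2/(p_bp_c)$, with $0/0=0$. Then $\tr\Gamma=\|p\|^2=N$, and $0\preceq\Gamma\preceq I$ by (F2). Cauchy--Schwarz and (F1) give
\[
\sigma^2N^2\le\Bigl(\sum_{b,c}\hat A_{bc}|\Pi_{bc}|\Bigr)^2\le(p^\top\hat Ap)\ip{\hat A}\Gamma\le N(\sigma^2N/2+R).
\]
Hence $N\le2R/\sigma^2$. The same holds for $-B$. So the span $U$ of the eigenvectors of $B$ with eigenvalue of absolute value at least $\sigma$ has dimension at most $4R/\sigma^2$.

A fractional assignment $x$ defines a vector $\xi_{(u,i)}=\sqrt{m(u)}\,x_{u,i}$ with $\|\xi\|^2\le m(X)$. Independent rounding has expected value $(a/2)\,\xi^\top B\xi$. Cover the ball of radius $\sqrt{m(X)}$ in $U$ by boxes of diameter $\sigma\sqrt{m(X)}$. For each box, use linear programming to find a fractional assignment projecting into it, if there is one. For two assignments in the same box, the values of $\xi^\top B\xi$ differ by at most $2\sigma m(X)$ on $U$ and by at most $2\sigma m(X)$ on $U^\perp$. Rounding the best one found therefore loses at most $2a\sigma m(X)=\eps m(X)/2$.
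\end{proof}

The hypothesis holds for bounded-degree planar graphs, with parts of bounded size. It holds for graphs with few normalized adjacency eigenvalues above $\tau$, with a single part. It also holds for a large toroidal grid in which each vertex is replaced by a large cloud, and each edge by a regular bipartite graph of one fixed degree with normalized second singular value at most $\tau$. Such a graph belongs to neither of the first two classes.

\section{Clusters with large boundary}

So far, the error depended on the boundary of the cluster. We now allow most edges at the cluster to leave it. In this section masses are $1$, edge weights are scaled so that every degree is at most $1$, and $A=(w_{uv})$ is the adjacency matrix. Let $e(F)$ be the total edge weight of a subgraph $F$, and write $e(X)=e(G[X])$.

\begin{theorem}\label{thm:dense}
Given $G$, $k\le n$, $r$ and $\eps$, we can find in time $n^{O(r/\eps^4)}$ a set $X$ of $k$ vertices such that $e(X)\ge e(F)-3\eps k$ for every $k$-vertex subgraph $F$ whose adjacency matrix has at most $r$ eigenvalues larger than $\eps^3$.
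\end{theorem}

If all degrees equal $1$, then $d(X)=k-2e(X)$. The theorem then approximates the boundary additively while keeping the size exact. Its proof rests on an analogue of Theorem~\ref{thm:matrix} in which we lower edge weights. For $z\in[0,1]^E$, let $A_z$ have entries $z_{uv}w_{uv}$.

\begin{lemma}\label{lem:edges}
Given $\tau,t>0$, we can compute in polynomial time $z\in[0,1]^E$ such that:
\begin{itemize}
\item[(a)] the matrix $N=(A_z-\tau I)_+$ satisfies $N_{uu}\le1/(\tau t)$ for every $u$;
\item[(b)] if a $k$-vertex subgraph $F$ has at most $r$ adjacency eigenvalues larger than $\theta\ge0$, then its edges with $z_{uv}<1$ have total weight at most $\frac12(\theta k/\tau^2+rt/\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Y\mapsto\|Y_+\|_F^2$ is the squared distance from the negative semidefinite cone. It is therefore convex, with gradient $2Y_+$. Choose $z$ to maximize the concave function
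\[
\sum_{uv\in E}w_{uv}z_{uv}-\frac t4\,\|(A_z-\tau I)_+\|_F^2 .
\]
Its partial derivative in $z_{uv}$ is $w_{uv}(1-tN_{uv})$. Thus $z_{uv}>0$ implies $N_{uv}\le1/t$, and $z_{uv}<1$ implies $N_{uv}\ge1/t$. Since $A_zN=\tau N+N^2$,
\[
\tau N_{uu}\le(A_zN)_{uu}=\sum_vz_{uv}w_{uv}N_{uv}\le1/t .
\]
This proves (a).

Let $C$ be the vertex set of $F$, let $A_F$ be its adjacency matrix, and put $\Gamma=N[C]\circ N[C]$. We have $\tr\Gamma\le k/(\tau t)^2$. Since $\|N\|\le1$, (F2) gives $0\preceq\Gamma\preceq I/(\tau t)$. Let $b$ be the weight in (b). All entries of $A_F$ and $\Gamma$ are nonnegative, so (F1) yields
\[
\frac{2b}{t^2}\le\ip{A_F}\Gamma\le\frac{\theta k}{(\tau t)^2}+\frac r{\tau t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $k<\eps^{-2}$, try all $k$-sets. Otherwise apply Lemma~\ref{lem:edges} with $\tau=\eps$ and $t=\eps^2k/r$. Let $F$ be as in the theorem, with vertex set $C$. By part (b) with $\theta=\eps^3$, we have $\chi_C^\top A_z\chi_C\ge2e(F)-2\eps k$. For $g\in\mathbb R^V$, define
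\[
h_g(x)=x^\top(A_z-\eps I)x-(x-g)^\top N(x-g).
\]
This function is concave, because $A_z-\eps I-N\preceq0$. For $x\ge0$ it is at most $x^\top Ax$.

We find $g$ by Maurey's sampling argument (compare \cite{Barman}). Choose $J=\lceil r/\eps^4\rceil$ independent uniform vertices $v_1,\dots,v_J$ of $C$, and put $g=(k/J)\sum_j\chi_{\{v_j\}}$. Then $\mathbb Eg=\chi_C$, and by part (a),
\[
\mathbb E\,(\chi_C-g)^\top N(\chi_C-g)\le\frac{k^2}J\max_uN_{uu}\le\frac{kr}{J\eps^3}\le\eps k .
\]
So some $J$-tuple of vertices gives $h_g(\chi_C)\ge2e(F)-4\eps k$. For each of the $n^J$ tuples, maximize $h_g$ over the vectors $x\in[0,1]^V$ with $\sum_ux_u=k$. The best maximizer satisfies $\frac12x^\top Ax\ge e(F)-2\eps k$.

Select each vertex $u$ with probability $x_u$, pairwise independently. The expected induced weight is $\frac12x^\top Ax$. The expected number of selected vertices in excess of $k$ is at most $\sqrt k\le\eps k$. Delete excess vertices, losing weight at most $1$ each, or add vertices if there are too few. The result has expected weight at least $e(F)-3\eps k$. Searching a pairwise independent sample space of polynomial size makes the algorithm deterministic.
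\end{proof}

\section{Lower bounds}

Two features of Theorem~\ref{thm:list} are unavoidable: the exponent linear in $r$, and the error term $d(C)/\lambda$.

\begin{proposition}
\begin{itemize}
\item[(a)] For fixed $r$, there are graphs in which any family approximating every set with $d(C)=0$ and $\mu_\lambda(C)\le r$ to error $m(C)/2$ has $\Omega_r(n^{r/2})$ members.
\item[(b)] There are graphs in which any family approximating every set with $\mu_\lambda(C)\le1$ to error $d(C)/(4\lambda)$ has $2^{\Omega(n)}$ members. This remains true if we consider only sets for which $d(C)/(\lambda m(C))$ is below any prescribed positive number.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), take the edgeless graph with unit masses. All $\binom nr$ sets of size $r$ qualify. If $|S\sd C|\le r/2$, then $|S|\le3r/2$ and $|C\setminus S|\le r/2$. So one set $S$ approximates at most $2^{3r/2}(n+1)^{r/2}$ of them.

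For (b), take a star with $\ell=n-2$ leaves, unit masses and edge weights $\lambda$, together with an isolated vertex of arbitrarily large mass. Let $C$ consist of the isolated vertex and any set of leaves. Then $\mu_\lambda(C)=1$ and $d(C)/\lambda\le\ell$. The family must therefore cover $\{0,1\}^\ell$ by Hamming balls of radius $\ell/4$, which takes $2^{\Omega(\ell)}$ balls.
\end{proof}

Approximation is necessary in Theorem~\ref{thm:size}, unless $\mathrm{FPT}=\mathrm{W[1]}$. With unit masses, $\mu_\lambda(C)\le|C|\le p$, and the exact problem is W[1]-hard in $p$ on graphs with parallel edges \cite{LM}. Finally, the rank assumption is vacuous for $r=n$. A running time polynomial in $r$ in Corollary~\ref{cor:schemes}(c) would thus give a bicriteria approximation scheme for bisection on all graphs. This is impossible under the Small Set Expansion Hypothesis unless $\mathrm P=\mathrm{NP}$ \cite{RST}.

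\end{document}
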